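# Irreducible components of the quiver varieties of $\mathcal O_{\mathbb P^1}(-n)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bartocci, Bruzzo, Lanza and Rava realized the Hilbert scheme of $c$ points of the total space of $\mathcal O_{\mathbb P^1}(-n)$ as a quiver variety, with stability parameter $\vartheta=(\vartheta_0,\vartheta_1)$ in one particular chamber. For $n\ge3$ we let $\vartheta$ range over the whole half-plane $\vartheta_0+\vartheta_1>0$. We prove that the quiver variety is irreducible if and only if $\vartheta_0\ge\min(c,n-2)(\vartheta_0+\vartheta_1)$. When $\vartheta_0>0$ we list all its irreducible components and compute their dimensions. The method also applies to other dimension vectors, and it gives all irreducible components of the Hilbert schemes of points of the singularity $\frac1n(1,1)$.

## 1. Introduction

Let $X_n$ be the total space of $\mathcal O_{\mathbb P^1}(-n)$ over $\mathbb C$. Contracting its zero section gives the cone $Y_n$ over the rational normal curve of degree $n$. In [1] a framed quiver with relations is attached to $X_n$. Its moduli spaces $\mathcal M_\vartheta(\vec v)$ depend on a dimension vector $\vec v=(v_0,v_1)$ and on a parameter $\vartheta\in\mathbb R^2$. This paper studies their irreducible components.

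### 1.1. Motivations and earlier work

The main theorem of [1] says that $\operatorname{Hilb}^c(X_n)$ is an irreducible connected component of $\mathcal M_\vartheta(c,c)$ for $\vartheta=(2c,1-2c)$. For $\vartheta_0+\vartheta_1>0$ put
$$\tau=\frac{\vartheta_0}{\vartheta_0+\vartheta_1}.$$
The same authors later proved that there are no other components throughout the chamber $\tau>c$ [2]. Both papers leave the remaining chambers open.

For $n=2$ one has Nakajima quiver varieties. For generic $\vartheta$ these are smooth and connected [8], and their dependence on $\vartheta$ is described in [3]. For the blow-up $X_1$, Nakajima and Yoshioka [17] studied the wall-crossing for a closely related quiver, again with smooth moduli spaces in the chambers. The case $n\ge3$ is different. A first sign of this is the extra component $\mathbb P^{n-1}$ found by Tramel and Xia [18] in a Bridgeland moduli space of point-like objects near a $(-n)$-curve.

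The problem is tied to the Hilbert schemes of $Y_n$. Hilbert schemes of points of Kleinian singularities are irreducible [19]; see also [7]. On the other hand, $\operatorname{Hilb}^c(Y_n)$ is reducible for $n\ge5$ and large $c$ by Miró-Roig and Pons-Llopis [15], and for $n=3$, $c\ge8$ by Zheng [19]. I know of no earlier classification of its components.

### 1.2. Contents of the paper

For every $\vartheta$ with $\vartheta_0+\vartheta_1>0$, configurations of $c$ distinct smooth points of $Y_n$ form an open subset of $\mathcal M_\vartheta(c,c)$. Its closure, the *principal component*, is birational to $\operatorname{Hilb}^c(X_n)$. Our main result is the following.

**Main Theorem.** *Let $n\ge3$, $c\ge1$ and $\vartheta_0+\vartheta_1>0$, and write $\mathcal M=\mathcal M_\vartheta(c,c)$.*

**(a)** *$\mathcal M$ is irreducible if and only if $\tau\ge\min(c,n-2)$. When this fails, the principal component is not a connected component.*

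**(b)** *Let $\tau>0$ and $m=\lfloor\tau\rfloor$. Then $\mathcal M$ is generically reduced. Its non-principal components correspond bijectively to the pairs of integers $r\ge1$, $h\ge0$ such that*
$$r(m+1)+n\binom r2+h\le c,\qquad r+(r+1)\Big\lceil\frac hr\Big\rceil-h\le n-2-m. \tag{1.1}$$
*The component labelled $(r,h)$ has dimension $2c+r(n-2-m-r)-h$ and meets the principal component.*

**(c)** *If $\tau>\min(c,n-2)$ is not an integer, the scheme $\mathcal M$ is an integral local complete intersection. It is smooth if and only if $\tau>c$.*

Thus the condition $\tau>c$ of [2] is replaced by a sharp one, which does not depend on $c$ once $c\ge n-2$. For example, if $n=4$ and $c\ge6$, there are four components for $0<\tau<1$, two for $1\le\tau<2$, and one for $\tau\ge2$.

Section 3 classifies the components of certain Quot schemes on $Y_n$ (Theorem 3.1) and of $\operatorname{Hilb}^c(Y_n)$ (Theorem 3.2). Section 4 identifies the quiver varieties with these Quot schemes. It then deduces the classification for general dimension vectors (Theorem 4.2) and the Main Theorem. The identification itself is proved in Appendix A.

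Several tools are borrowed. The comparison of Quot schemes on a quotient singularity with equivariant Hilbert schemes, through corner algebras, follows the treatment of the Kleinian case in [6]. Our change of chamber uses reflection functors in the sense of [4], and is analogous to the twisting in [17]. Detecting components by tangent vectors of negative degree goes back to [11]; see also [12]. The ancestor ideals of Section 3 are adapted from [10].

### 1.3. Further developments

For $\tau\le0$ we prove reducibility but do not list the components. Representations of the wild $n$-Kronecker quiver enter in that range, and I do not know whether a closed formula exists. We also do not treat $\vartheta_0+\vartheta_1\le0$, where the configurations of distinct points are no longer stable.

## 2. Background material

Throughout, $n\ge3$. Let $S=\mathbb C[x,y]$, let $S_k$ be the space of forms of degree $k$ (zero for $k<0$), and put $S^{[k]}=\bigoplus_{l\equiv k \bmod n}S_l$. Then $Y_n=\operatorname{Spec}R$ with $R=S^{[0]}$. We write $Y_n^\circ$ for the complement of the vertex. For a finite set $z\subset Y_n^\circ$, let $\mathfrak a(z)\subset S$ be the ideal of its preimage in $\mathbb C^2$.

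For a subspace $V\subset S$ put $V:S_k=\{f: S_kf\subset V\}$. The Koszul complex gives an exact sequence
$$0\to V:S_1\to V\oplus V\to S_1V\to0. \tag{2.1}$$

### 2.1. The quiver varieties

A representation of the framed quiver of [1], with one-dimensional framing, consists of spaces $V_0,V_1$ of dimensions $v_0,v_1$ and of maps
$$A_1,A_2\colon V_0\to V_1,\quad C_1,\dots,C_n\colon V_1\to V_0,\quad e\colon V_0\to\mathbb C,\quad f_1,\dots,f_{n-1}\colon\mathbb C\to V_0.$$
They satisfy $A_1C_q=A_2C_{q+1}$ and $C_qA_1+f_qe=C_{q+1}A_2$ for $1\le q<n$. We denote by $\mathcal M_\vartheta(\vec v)$ the GIT quotient [13] by $\mathrm{GL}(v_0)\times\mathrm{GL}(v_1)$ of the scheme defined by these equations.

It is convenient to transpose. Put $M_0=V_0^*$, $M_{-1}=V_1^*$, $M_\infty=\mathbb C$, $b_k={}^tA_k$ and $i={}^te$. Define $\gamma$ on $S_{n-1}$ and $j$ on $S_{n-2}$ by linearity from
$$\gamma(x^{q-1}y^{n-q})={}^tC_q,\qquad j(x^{q-1}y^{n-1-q})={}^tf_q.$$
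The relations become the vanishing, for $g\in S_{n-2}$, of
$$\mu_0(g)=b_1\gamma(yg)-b_2\gamma(xg)+i\,j(g),\qquad \mu_1(g)=\gamma(xg)b_2-\gamma(yg)b_1 .$$

Call a module $N$ *unframed* if $N_\infty=0$, and put $\vartheta(N)=\vartheta_0\dim N_0+\vartheta_1\dim N_{-1}$. The definition in [1] now reads as follows. A module $M$ is semistable if $\vartheta(N)\ge0$ for its unframed submodules and $\vartheta(N)\le0$ for its unframed quotients. It is stable if these inequalities are strict for $N\ne0$.

For $g\in S_{n-3}$ set $\nu(g)=j(xg)b_2-j(yg)b_1$. Expanding shows that, identically,
$$\mu_0(xg)b_2-\mu_0(yg)b_1-b_1\mu_1(yg)+b_2\mu_1(xg)-i\,\nu(g)=0. \tag{2.2}$$
If $\vartheta\cdot\vec v>0$, semistability forces $i\ne0$. In that case $\nu$ vanishes scheme-theoretically on the semistable locus.

### 2.2. Quot schemes

Let $J$ be either $n\mathbb Z$ or $J_m=\{m-1,m\}+n\mathbb Z$, and put $P=\bigoplus_{k\in J}S_k$. A *submodule* of $P$ is a subspace $I=\bigoplus I^{[k]}$ of finite codimension, with $I^{[k]}\subset S^{[k]}$ and $SI\cap P=I$.

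Submodules with given colengths form a scheme $Q$, closed in a product of Quot schemes of points on $Y_n$. For $J=n\mathbb Z$ it is $\operatorname{Hilb}^c(Y_n)$. For $J=J_m$ we write $Q_m(u_{m-1},u_m)$, where $u_k=\dim S^{[k]}/I^{[k]}$.

A tangent vector at $I$ is a linear map $\psi\colon I\to P/I$ which preserves residue classes and satisfies $\psi(gf)=g\psi(f)$ for $f\in I^{[k]}$, $g\in S_l$ and $k+l\in J$. The group $\mathbb C^*$ acts on $Q$ by scaling $x,y$, and its fixed points are the graded submodules. We call $I$ *punctual* if $P/I$ is supported at the vertex, allowing $I=P$. The same word is used for ideals of $S$.

### 2.3. Graded ideals

For a nonzero graded ideal $\mathfrak a\subset S$ put
$$\operatorname{ord}\mathfrak a=\min\{k:\mathfrak a_k\ne0\},\qquad \operatorname{reg}\mathfrak a=\inf\{k\ge0:\mathfrak a_k=S_k\}.$$
Assume that $\mathfrak a$ has finite colength. Its minimal generators then have degree at most $\operatorname{reg}\mathfrak a$, and their minimal syzygies have degree at most $\operatorname{reg}\mathfrak a+1$. The scheme of graded ideals with the Hilbert function of $\mathfrak a$ is smooth and irreducible [9, 14].

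The Hilbert scheme of points of $\mathbb C^2$ is smooth. Let $\Phi(q)$ be the Hilbert series of $S/\mathfrak a$. The ADHM complex [16, Chapters 1 and 5] shows that the tangent space $\operatorname{Hom}_S(\mathfrak a,S/\mathfrak a)$ has Hilbert series
$$\Phi(q)+q^{-2}\Phi(q^{-1})-(1-q^{-1})^2\,\Phi(q)\Phi(q^{-1}).$$
Write $(1-q)\Phi(q)=\sum_k\delta_kq^k$. Extracting coefficients gives
$$\dim\operatorname{Hom}(\mathfrak a,S/\mathfrak a)_0=\sum_{k\ge0}(\delta_k-1)\delta_{k+1},\qquad
\dim\operatorname{Hom}(\mathfrak a,S/\mathfrak a)_{-n}=\sum_{k\ge0}(\delta_k-1)\delta_{k+n-1}. \tag{2.3}$$
We have $\delta_k=1$ for $0\le k<\operatorname{ord}\mathfrak a$, and $\delta_k\le0$ afterwards. If $\mathfrak a\neq S$, the last nonzero $\delta_k$ has $k=\operatorname{reg}\mathfrak a$. Hence
$$\operatorname{Hom}(\mathfrak a,S/\mathfrak a)_{-n}=0\iff\operatorname{reg}\mathfrak a-\operatorname{ord}\mathfrak a\le n-2. \tag{2.4}$$

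## 3. Quot schemes on the cone

Let $p,h,r\ge0$ be integers with $D:=p+h+r\equiv m \pmod n$. For $J=J_m$, let $G(p,h,r)$ be the scheme of graded submodules
$$I=U'\oplus U\oplus P_{>D},\qquad U'\subset S_{D-1},\quad S_1U'\subset U\subset S_D,\quad \dim U'=p,\quad\operatorname{codim}U=h .$$
Thus $\dim U=p+r+1$ and $\operatorname{codim}U'=h+r$. The same scheme parameterizes the graded ideals $U'\oplus U\oplus S_{>D}$. By §2.3 it is smooth and irreducible, and (2.3) gives $\dim G(p,h,r)=rp+(r+1)h$.

For a family $Z$ of punctual submodules, let $Z+t$ be the closure of the set of all $I\cap\mathfrak a(z)$ with $I\in Z$ and $|z|=t$. Finally, put $s_k=\sum_{l\ge1}\dim S_{k-ln}$.

**Theorem 3.1.** *The irreducible components of $Q_m(u_{m-1},u_m)$ are the sets $G(p,h,r)+t$, with $t\ge0$, such that*
$$u_{m-1}=s_{D-1}+h+r+t,\qquad u_m=s_D+h+t, \tag{3.1}$$
*and*
$$r=h=0,\qquad\text{or}\qquad r\ge1\ \text{ and }\ \Big\lceil\frac p{r+1}\Big\rceil+\Big\lceil\frac hr\Big\rceil\le n-2. \tag{3.2}$$
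*They are pairwise distinct and generically reduced, of dimension $rp+(r+1)h+2t$.*

**Theorem 3.2.** *Apart from the closure of the locus of $c$ distinct points, the irreducible components of $\operatorname{Hilb}^c(Y_n)$ correspond bijectively to the pairs of positive integers $(k,h)$ with*
$$(k-1)n+3\le(n-1)h\le(n-2)kn,\qquad t:=c-k-n\binom k2-h\ge0 .$$
*The component labelled $(k,h)$ is $Z+t$, where $Z$ is the Grassmannian of the ideals $U\oplus R_{>kn}$ with $U\subset S_{kn}$ of codimension $h$. It is generically reduced, of dimension $h(kn+1-h)+2t$.*

*In particular, $\operatorname{Hilb}^c(Y_n)$ is irreducible if and only if $c\le1$, or $n=3$ and $c\le7$.*

The proofs occupy the rest of the section. We first separate the points away from the vertex. Call a submodule *confined* if it has a neighbourhood in $Q$ consisting of punctual submodules.

**Lemma 3.3.** *The irreducible components of $Q$ are the sets $Z+t$, where $t\geq0$ and $Z$ is an irreducible component of the confined locus in the scheme with all colengths lowered by $t$. Distinct pairs $(Z,t)$ give distinct components. The component $Z+t$ has dimension $\dim Z+2t$, and it is generically reduced if $Z$ is.*

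*Proof.* On $Y_n^\circ$ the $S^{[k]}$ are line bundles, and multiplication identifies $S^{[k]}\otimes S^{[l]}$ with $S^{[k+l]}$. So a quotient of $P$ supported on $Y_n^\circ$ is the same as a finite subscheme of $Y_n^\circ$. Let $Q'$ be the scheme with colengths lowered by $t$. Quotients with disjoint supports deform independently. Hence the intersection map $Q'\times\operatorname{Hilb}^t(Y_n^\circ)\dashrightarrow Q$ is étale where the supports are disjoint.

It follows that each $Z+t$ is a component with the stated properties. Conversely, near a general point $I$ of a component of $Q$, the length $t$ of the part away from the vertex is constant. The part of $I$ at the vertex is therefore confined. It determines $Z$. ∎

The next lemma is the source of the classification. Let $\mathcal H$ be the scheme of $\mathbb Z/n$-graded ideals of finite colength in $S$. It is the fixed locus of the $n$-th roots of unity in $\bigsqcup_N\operatorname{Hilb}^N(\mathbb C^2)$, so it is smooth.

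**Lemma 3.4.** *If $\mathfrak a$ has a neighbourhood in $\mathcal H$ consisting of punctual ideals, then $\mathfrak a$ is graded and $\operatorname{reg}\mathfrak a-\operatorname{ord}\mathfrak a\le n-2$.*

*Proof.* The connected component $H$ of $\mathcal H$ through $\mathfrak a$ is irreducible, and being punctual is a closed condition. So $H$ consists of punctual ideals, and it is projective.

By [5] there is a $\mathbb C^*$-fixed point $\mathfrak b\in H$ at which
$$T_{\mathfrak b}H=\bigoplus_k\operatorname{Hom}(\mathfrak b,S/\mathfrak b)_{kn}$$
has no part of negative degree. By (2.4), $\operatorname{reg}\mathfrak b-\operatorname{ord}\mathfrak b\le n-2$. Then there is no part of positive degree either, because $\mathfrak b$ begins in degree $\operatorname{ord}\mathfrak b$ and $S/\mathfrak b$ vanishes from degree $\operatorname{reg}\mathfrak b$ on.

So $\mathbb C^*$ acts trivially on $T_{\mathfrak b}H$, and hence on $H$. Therefore $\mathfrak a$ is graded and $\operatorname{Hom}(\mathfrak a,S/\mathfrak a)_{-n}=0$. Apply (2.4) again. ∎

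For a graded submodule $I$, let $I^-=SI$, and let $I^+$ be the ideal spanned by the forms $f$ with $Sf\cap P\subset I$. These are the smallest and the largest graded ideals which meet $P$ in $I$. Both have finite colength. We say that $I$ is *narrow* if it is graded and
$$\operatorname{reg}I^--\operatorname{ord}I^+\le n-2 .$$

**Proposition 3.5.** *A submodule is confined if and only if it is narrow. Near such a submodule, $Q$ coincides with its $\mathbb C^*$-fixed subscheme.*

*Proof.* Let $I$ be confined. The assignment $\mathfrak a\mapsto\mathfrak a\cap P$ is a morphism on each component of $\mathcal H$, and $\mathfrak a$ is punctual exactly when $\mathfrak a\cap P$ is. So Lemma 3.4 applies to every $\mathfrak a\in\mathcal H$ with $\mathfrak a\cap P=I$. Taking $\mathfrak a=SI$ shows that $I$ is graded.

Put $d=\operatorname{ord}I^+$ and $d'=\operatorname{reg}I^-$, and suppose that $d'-d\ge n-1$. There are two cases.

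- Some $D\in J$ satisfies $d\le D<d'$. Let $\mathfrak a$ agree with $I^+$ in degrees $\le D$ and with $I^-$ in degrees $\ge D$.
- There is no such $D$. Then $J=n\mathbb Z$, $d'\in n\mathbb Z$, $d=d'-n+1\ge1$ and $I=R_{\ge d'}$. Let $\mathfrak a=(x^d)+S_{\ge d'}$.

In both cases $\mathfrak a$ is an ideal with $\mathfrak a\cap P=I$, $\operatorname{ord}\mathfrak a=d$ and $\operatorname{reg}\mathfrak a=d'$. This contradicts Lemma 3.4, so $I$ is narrow.

Conversely, let $I$ be narrow, with $d,d'$ as above. Let $\psi$ be a tangent vector of degree $kn\neq0$. If $k>0$, then $\psi=0$, since $I$ lives in degrees $\ge d$ and $P/I$ in degrees $<d'$.

Let $k<0$, and choose minimal homogeneous generators $f_a\in I$ of $I^-$. The class $\psi(f_a)$ has degree at most $d'-n<d$, so it is represented by a unique form $F_a$ of that degree. Let $(g_a)$ be a minimal syzygy of the $f_a$, and put $F=\sum g_aF_a$. For any form $g$ with $\deg g+\deg F\in J$, the class of $gF$ in $P/I$ is $\psi(\sum gg_af_a)=0$. Thus $F\in I^+$. Since $\deg F\le d'+1-n<d$, we get $F=0$.

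So $f_a\mapsto F_a$ defines an element of negative degree in $\operatorname{Hom}_S(I^-,S)=S$. It vanishes, and hence $\psi=0$.

Therefore $\mathbb C^*$ acts trivially on $T_IQ$, and so on the complete local ring at $I$. The fixed subscheme thus contains a neighbourhood of $I$. Graded submodules are punctual, so $I$ is confined. ∎

**Lemma 3.6.** *For $J=J_m$, every narrow submodule lies in exactly one $G(p,h,r)$. Moreover, $G(p,h,r)$ contains a narrow submodule if and only if (3.2) holds.*

*Proof.* Let $I$ be narrow, and let $D\equiv m$ be minimal with $I_D\ne0$. Then $I$ vanishes in degrees below $D-1$. Since $\operatorname{reg}I^-\le D+n-2$, it contains $P_{>D}$. Finally $\dim I_D>\dim I_{D-1}$, so $r\geq0$. This proves the first assertion.

If $r=h=0$, then $I=P_{\ge D-1}$. Here $\operatorname{reg}I^-=\max(D-1,0)$ and $\operatorname{ord}I^+=\max(D-n+1,0)$, so $I$ is narrow.

Assume that $r+h>0$. Define the *ancestor ideal* $\mathfrak a$ of $(U',U)$ by
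$$\mathfrak a_{D-1-k}=U':S_k,\qquad\mathfrak a_{D+k}=S_kU\qquad(k\ge0).$$
Then $\operatorname{ord}\mathfrak a\le D\le\operatorname{reg}\mathfrak a$, and
$$\operatorname{ord}I^+=\max(\operatorname{ord}\mathfrak a,D-n+1),\qquad\operatorname{reg}I^-=\min(\operatorname{reg}\mathfrak a,D+n-1).$$
So $I$ is narrow if and only if $\operatorname{reg}\mathfrak a-\operatorname{ord}\mathfrak a\le n-2$.

By (2.1), the differences $\dim\mathfrak a_k-\dim\mathfrak a_{k-1}$ are nondecreasing for $k\le D$ and nonincreasing for $k\ge D$. Their maximum is therefore $r+1$. Hence $\dim\mathfrak a_{D-1-k}\ge p-k(r+1)$ and $\operatorname{codim}\mathfrak a_{D+k}\ge h-kr$. If $r=0$, this gives $\operatorname{reg}\mathfrak a=\infty$. If $r\ge1$, it gives
$$\operatorname{ord}\mathfrak a\le D-\Big\lceil\frac p{r+1}\Big\rceil,\qquad\operatorname{reg}\mathfrak a\ge D+\Big\lceil\frac hr\Big\rceil. \tag{3.3}$$

It remains to attain both bounds. Write $p=k_0+\dots+k_r$ and $h=l_1+\dots+l_r$, where in each sum the terms are nonnegative and differ by at most one. Take the homogeneous bidiagonal matrix
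$$\bigoplus_{b=1}^rS(-D-1-l_b)\longrightarrow\bigoplus_{a=0}^rS(-D+k_a) \tag{3.4}$$
with powers of $x$ on the diagonal and powers of $y$ just below it. Its maximal minors have degrees $D-k_a$, and they include a power of $x$ and a power of $y$. By the Hilbert–Burch theorem, (3.4) is the minimal resolution of the ideal $\mathfrak a$ they generate.

Thus $\dim\mathfrak a_{D-1}=p$ and $\dim\mathfrak a_D=p+r+1$. The generators of $\mathfrak a$ have degrees $\le D$, and the socle of $S/\mathfrak a$ lies in the degrees $D-1+l_b\ge D-1$. So $\mathfrak a$ is the ancestor ideal of $(\mathfrak a_{D-1},\mathfrak a_D)$, and both bounds in (3.3) are attained. ∎

*Proof of Theorem 3.1.* By Proposition 3.5 and Lemma 3.6, the confined locus is a disjoint union of nonempty open subschemes of the $G(p,h,r)$ satisfying (3.2), one for each triple. These are smooth and irreducible. The colengths on $G(p,h,r)+t$ are given by (3.1). Now apply Lemma 3.3. ∎

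*Proof of Theorem 3.2.* The narrow ideal $R$ gives the component of distinct points. As in Lemma 3.6, any other narrow ideal has the form $I=U\oplus R_{>D}$, with $D=kn>0$ and $0\ne U\subset S_D$. Let $h=\operatorname{codim}U$. If $h=0$, then $\operatorname{reg}I^--\operatorname{ord}I^+=n-1$. So we may assume that $h\ge1$.

Let $\mathfrak a$ be the ancestor ideal of $(U:S_1,U)$. Then $\operatorname{ord}\mathfrak a\le D<\operatorname{reg}\mathfrak a$, and
$$\operatorname{ord}I^+=\max(\operatorname{ord}\mathfrak a,D-n+1),\qquad\operatorname{reg}I^-=\min(\operatorname{reg}\mathfrak a,D+n).$$
Again $I$ is narrow if and only if $\operatorname{reg}\mathfrak a-\operatorname{ord}\mathfrak a\le n-2$.

This condition forces $S_{n-2}\otimes U\to S_{D+n-2}$ to be surjective and $S_{D-n+2}\to\operatorname{Hom}(S_{n-2},S_D/U)$ to be injective. Comparing dimensions, we get
$$h\le(n-2)(D-h),\qquad D+1-h\le(n-2)(h+1). \tag{3.5}$$
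These are the two bounds on $(n-1)h$ in the statement.

Conversely, assume (3.5). Use (3.4) with $r=\min(h,D-h)\ge1$ and $p=D-h-r$. All $l_b$ are positive, so $\mathfrak a_{D-1}=\mathfrak a_D:S_1$. The difference $\operatorname{reg}\mathfrak a-\operatorname{ord}\mathfrak a$ equals $\lceil h/(D-h)\rceil$ if $r=D-h$, and $\lceil(D+1-h)/(h+1)\rceil$ if $r=h$. It is at most $n-2$, so the Grassmannian contains a narrow ideal.

The ideals in this Grassmannian have colength $s_D+h=k+n\binom k2+h$. Proposition 3.5 and Lemma 3.3 now give the list of components. The admissible pair of least colength is $(1,1)$, of colength $2$, if $n\ge4$. It is $(2,3)$, of colength $8$, if $n=3$. ∎

## 4. Components of the quiver varieties

From now on $\vartheta_0+\vartheta_1>0$, and we rescale so that $\vartheta=(\tau,1-\tau)$. Thus
$$\vartheta(N)=\dim N_{-1}+\tau\,(\dim N_0-\dim N_{-1}). \tag{4.1}$$

### 4.1. Quiver varieties as Quot schemes

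For $J=J_0$, a submodule $I\subset P$ gives a framed module $\mathbb C\oplus P/I$. Here $b_1$, $b_2$ and $\gamma(f)$ act as multiplication by $x$, $y$ and $f$, while $i(1)=1$ and $j=0$. Let $M(z)$ be the module obtained from $I=P\cap\mathfrak a(z)$.

**Proposition 4.1.** *Assume that $\tau>0$ and $\vartheta\cdot\vec v>0$. Put $m=\lfloor\tau\rfloor$ and $u_k=v_0+k(v_0-v_1)+s_k$.*

(i) *If $\tau\notin\mathbb Z$, there is an isomorphism of schemes $Q_m(u_{m-1},u_m)\simeq\mathcal M_\vartheta(\vec v)$, and the semistable locus is a principal bundle over this scheme.*

(ii) *If $\tau=m$, the points of $\mathcal M_\vartheta(\vec v)$ correspond to the $R$-submodules $K\subset S^{[m-1]}$ of colength $u_{m-1}$ such that $\dim S^{[m]}/S_1K\ge u_m$. There is a morphism*
$$\pi\colon Q_m(u_{m-1},u_m)\to\mathcal M_\vartheta(\vec v),\qquad I\mapsto I^{[m-1]},$$
*which is an open immersion on the open set where $S_1I^{[m-1]}=I^{[m]}$.*

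(iii) *If $\vec v=(c,c)$ and $|z|=c$, then in both cases $P_{\ge m-1}\cap\mathfrak a(z)$ is mapped to $M(z)$.*

The proof is in Appendix A. In particular, the points of $\mathcal M_{(1,0)}(c,2c)$ are those of $\operatorname{Hilb}^c(Y_n)$.

The module $M(z)$ has no nonzero unframed quotient, and its unframed submodules are sums of simple modules of dimension $(1,1)$. So it is stable for every $\tau\in\mathbb R$. By the case $m=0$ of the proposition, the modules $M(z)$ with $|z|=c$ form an open family, parameterized by a dense open subset of $\operatorname{Hilb}^c(Y_n^\circ)\subset\operatorname{Hilb}^c(X_n)$. The closure of this family in $\mathcal M_\vartheta(c,c)$ is the principal component.

**Theorem 4.2.** *Let $m\ge0$ be an integer, $m<\tau<m+1$ and $\vartheta\cdot\vec v>0$. Put $a=v_0-v_1$. For integers $r,h\ge0$ set*
$$p=m+na+(n-1)r-h,\qquad t=v_1-r(m+1)-\tfrac n2(r+a)(r+a-1)-h .$$
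*The irreducible components of $\mathcal M_\vartheta(\vec v)$ correspond bijectively to the pairs $(r,h)$ which satisfy $p\ge0$, $t\ge0$ and (3.2). They are generically reduced, of dimension $rp+(r+1)h+2t$.*

*Proof.* By Proposition 4.1(i) and Theorem 3.1, we only have to solve (3.1). For $k\ge0$ we have $s_k-s_{k-1}=\lfloor k/n\rfloor$. So the difference of the two equations says that
$$D=m+n(r+a). \tag{4.2}$$
This gives $p$. From $s_{k+n}-s_k=k+1$ we get $s_D-s_m=(r+a)(m+1)+\frac n2(r+a)(r+a-1)$. This gives $t$. ∎

### 4.2. The main result

We now prove parts (a) and (b) of the Main Theorem. Here $\vec v=(c,c)$, so $u_k=c+s_k$.

*Step 1: the list of components for non-integral $\tau>0$.* Apply Theorem 4.2 with $a=0$. The pair $(0,0)$ gives the principal component, by Proposition 4.1(iii).

Let $r\ge1$ and $k=\lceil h/r\rceil$. The inequality in (3.2) reads $p\le(r+1)(n-2-k)$, which is the second inequality of (1.1). It implies $k\le n-3$, and therefore
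$$p\ge m+(n-1-k)r\ge r+1. \tag{4.3}$$
So the condition $p\ge0$ is automatic. The condition $t\ge0$ is the first inequality of (1.1). Substituting the values of $p$ and $t$ gives the stated dimension.

*Step 2: every component meets the principal one.* Keep $\tau$ as in Step 1. Let $(r,h)$ satisfy (1.1), and take a general set $z$ of $c-t$ points. As $\lambda\to0$, the submodule $P_{\ge m-1}\cap\mathfrak a(\lambda z)$ tends to the graded submodule $I_0$ spanned by the top-degree forms of the elements of $P_{\ge m-1}\cap\mathfrak a(z)$.

General points impose the maximal number of conditions on any finite-dimensional space of polynomials. So, in each of the two residue classes, $P_{\ge m-1}/I_0$ has dimension $c-t$ and fills the lowest available degrees. The members of $G(p,h,r)$ have this same Hilbert function. Hence $I_0\in G(p,h,r)$. Adding $t$ fixed general points gives a point common to $G(p,h,r)+t$ and the principal component.

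*Step 3: integral $\tau=m\ge1$.* We first show that $\pi$ is surjective. Let $K$ be as in Proposition 4.1(ii). Every subspace $K'$ with $S_1K\subset K'\subset K:S_{n-1}$ gives a submodule $K\oplus K'$. So it suffices to prove that $K:S_{n-1}$ has colength at most $u_m$ in $S^{[m]}$.

Suppose that its colength is $u_m+a$ with $a\ge1$. Then $I=K\oplus(K:S_{n-1})$ is a point of $Q_m(u_{m-1},u_m+a)$ at which no nonzero element of $S^{[m]}/I^{[m]}$ is annihilated by $S_{n-1}$. This property is open, so it holds at a general point of some component $G(p,h,r)+t$. For this component $D=m+n(r+a)$, as in (4.2).

The property forces $h=0$. It also forces the map $S_{D-n}\to\operatorname{Hom}(S_{n-1},S_{D-1}/U')$ to be injective. Hence $D-n+1\le nr$, that is, $m+1+n(a-1)\le0$. This is impossible, so $\pi$ is surjective.

Every component of $Q_m(u_{m-1},u_m)$ has $p\ge r+1$. This follows from (4.3), and from $p=m$ for the principal component. So $G(p,h,r)$ contains a point with $S_1U'=U$: this is clear for $r=h=0$, and for $r\ge1$ all the $k_a$ in (3.4) are positive. The equality $S_1I^{[m-1]}=I^{[m]}$ is automatic away from the vertex. It therefore holds on a dense open subset of $Q_m(u_{m-1},u_m)$.

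Since $\pi$ is surjective, it maps this subset isomorphically onto a dense open subset of $\mathcal M$. The conclusions of Steps 1 and 2 thus pass to $\mathcal M$, and (b) is proved.

The system (1.1) has a solution if and only if $(1,0)$ is a solution, that is, if and only if $m<\min(c,n-2)$. This proves (a) for $\tau>0$.

*Step 4: $\tau\le0$.* Let $\Omega\subset Q_0(c,c)$ be the open set where $\gamma(x^{n-1})\colon M_0\to M_{-1}$ is injective. A module in $\Omega$ has no nonzero unframed quotient. A nonzero unframed submodule $N$ has $\dim N_0\le\dim N_{-1}$, so $\vartheta(N)>0$ by (4.1). Hence $\Omega$ is also an open subscheme of $\mathcal M$.

Step 2, applied with $m=0$ and $(r,h)=(1,0)$, gives a point of $Q_0(c,c)$ on two components, one of them principal. Its part at the vertex has $M_0=S_0$ and $M_{-1}=S_{n-1}/U'$, where $U'$ consists of the forms vanishing at a general point. Its other points are general. So it lies in $\Omega$, and the principal component of $\mathcal M$ meets another component. This completes the proof of (a). ∎

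### 4.3. Comparison with the Hilbert scheme

It remains to prove part (c). Let $E$ be the affine space of all data $(b_1,b_2,\gamma,i,j)$; it has dimension $(n+2)c^2+nc$. The equations $(\mu_0,\mu_1,\nu)$ take values in a vector space $F$ of dimension $2(n-1)c^2+(n-2)c$. At each point of $E$, the left side of (2.2) defines a linear map
$$\partial\colon F\to\operatorname{Hom}(S_{n-3}\otimes M_{-1},M_0).$$

**Lemma 4.3.** *If $\tau>0$, then $\partial$ is surjective at every semistable module.*

*Proof.* Under the trace pairing, a functional vanishing on the image of $\partial$ is a map $\psi\colon M_0\to S_{n-3}\otimes M_{-1}$. The terms in $\nu$ and $\mu_1$ give $\psi i=0$ and $x\,\psi b_2=y\,\psi b_1$. Hence $\psi b_1=x\psi'$ and $\psi b_2=y\psi'$ for some $\psi'\colon M_{-1}\to S_{n-4}\otimes M_{-1}$.

Applying $\psi$ to $\mu_0(g)=0$ gives $x\,\psi'\gamma(yg)=y\,\psi'\gamma(xg)$. By iteration, $x^{n-1}\psi'\gamma(y^{n-1})=y^{n-1}\psi'\gamma(x^{n-1})$. For degree reasons $\psi'\gamma(y^{n-1})=0$, and then $\psi'\gamma(f)=0$ for all $f$.

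So $\mathbb C\oplus\ker\psi'\oplus\ker\psi$ is a submodule. The quotient $N$ is unframed, and $b_1$ is injective on $N_{-1}$. If $N\ne0$, then (4.1) gives $\vartheta(N)>0$, contrary to semistability. Thus $\psi=0$. ∎

*Proof of* (c). By (2.2) and Lemma 4.3, the semistable locus is locally the zero scheme of a section of the vector bundle $\ker\partial$, which has rank $nc^2+(n-2)c$. By (a) and Proposition 4.1(i), this locus has pure dimension
$$2c^2+2c=\dim E-\operatorname{rk}\ker\partial .$$
So it is a local complete intersection, and hence so is $\mathcal M$. As $\mathcal M$ is also irreducible and generically reduced, it is integral. For $\tau>c$ it is therefore the smooth variety $\operatorname{Hilb}^c(X_n)$, by [1, 2].

Let $\tau<c$, so that $m+1\le c$. Put $D=m+n$ and consider
$$I=xS_{D-2}\oplus P_{\ge D}\in G(D-1,0,1).$$
The tangent vectors of degree $0$ at $I$ form a space of dimension $D-1$. For $w\in S_m$ define
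$$\psi_w(f)=w\,f(0,y)/y^D \bmod I .$$
For forms $f$ and $g$ as in §2.2, the difference $g\psi_w(f)-\psi_w(gf)$ is represented by a multiple of $x$ which is either zero or of degree at least $D-1$. Such a form lies in $I$. So $\psi_w$ is a tangent vector of degree $-n$, and $\psi_w(y^D)=w$.

The tangent space at $I$ thus has dimension at least $(D-1)+(m+1)=2m+n>2(m+1)$. Adding $c-m-1$ distinct points of $Y_n^\circ$ gives a point of $\mathcal M$ whose tangent space has dimension greater than $2c$. So $\mathcal M$ is singular. ∎

## Appendix A. Proof of Proposition 4.1

### A.1. Corner algebras

Consider the quiver with vertex set $\mathbb Z/n\cup\{\infty\}$ and arrows $b_1,b_2\colon k\to k+1$ for all $k$, $i\colon\infty\to0$ and $j\colon-2\to\infty$. Let $\Lambda$ be its path algebra modulo $[b_1,b_2]+ij=0$, where $b_1,b_2$ also denote the sums over all vertices. This relation splits into relations $\rho_k$ from $k-1$ to $k+1$, and the term $ij$ occurs only in $\rho_{-1}$. Let $\varepsilon_k$ be the vertex idempotents, and put
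$$\Lambda_k=\varepsilon\Lambda\varepsilon,\qquad\varepsilon=\varepsilon_{k-1}+\varepsilon_k+\varepsilon_\infty .$$

The algebra $\Lambda_0$ is generated by the paths which start and end in $\{-1,0,\infty\}$ and avoid this set in between. These are $b_1$, $b_2$, $i$, the words of length $n-1$ in $b_1,b_2$ starting at $0$, and the words of length $n-2$ starting at $0$ and followed by $j$.

Its relations arise by prolonging each $\rho_k$ at both ends until the set $\{-1,0,\infty\}$ is reached. The relations $\rho_1,\dots,\rho_{n-2}$ say that the letters in the above words commute, so these generators can be labelled $\gamma(f)$ and $j(g)$. The relation $\rho_{-1}$ then gives $\mu_0$, and $\rho_0$ gives $\mu_1$ and $\nu$. By §2.1, $\mathcal M_\vartheta(\vec v)$ is the moduli space of semistable $\Lambda_0$-modules whenever $\vartheta\cdot\vec v>0$.

The next lemma adapts the trace argument of [16, Proposition 2.8].

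**Lemma A.1.** *In any family of $\Lambda_k$-modules with $M_\infty=\mathbb C$, all cycles of positive length at $\infty$ act as zero. Consequently, the families generated by $M_\infty$ are the families of quotients $\mathbb C\oplus P/I$ for $J=J_k$.*

*Proof.* Every cycle of positive length passes through $\{k-1,k,\infty\}$. Define its trace by basing it at such a vertex and letting it act on $M$. The result does not depend on the base point. Give trace zero to paths which are not closed.

Every path from $l+1$ to $l-1$ contains one of the vertices $k-1,k,\infty$, endpoints included. So all terms of a closed-up multiple of $\rho_l$ can be based at one common point, and their traces add up to zero. The trace is therefore defined on the part of $\Lambda$ of positive length, and it vanishes on commutators.

We show that $jwi$ acts as zero, by induction on the length $\ell$ of a word $w$ in $b_1,b_2$. By the relation and the inductive hypothesis, the action of $jwi$ is unchanged when the letters of $w$ are permuted. For $b=b_1+\lambda b_2$ we have
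$$jb^\ell i=\operatorname{tr}(b^\ell ij)=-\operatorname{tr}\big(b^\ell[b,b_2]\big)=0 .$$
Comparing the coefficients of the powers of $\lambda$ completes the induction.

For the last assertion, note that $\Lambda\varepsilon_\infty$ modulo the submodule generated by these cycles is $\mathbb C\varepsilon_\infty\oplus S\,i$. ∎

### A.2. Reflections

For an unframed $\Lambda_k$-module put
$$\vartheta^k(N)=(k+1-\tau)\dim N_{k-1}+(\tau-k)\dim N_k,$$
and define $\vartheta^k$-semistability as in §2.1. Note that $\vartheta^0=\vartheta$.

Let $\eta=1$ if $n\mid k+1$, and $\eta=0$ otherwise. The numbers in Proposition 4.1 satisfy $u_{-1}=v_1$, $u_0=v_0$ and
$$u_{k+1}=2u_k-u_{k-1}+\eta\qquad(k\ge0). \tag{A.1}$$

**Lemma A.2.** *Let $k\ge0$ and $\tau>k+1$. Families of $\vartheta^k$-semistable $\Lambda_k$-modules of dimension $(u_{k-1},u_k)$ are naturally equivalent to families of $\vartheta^{k+1}$-semistable $\Lambda_{k+1}$-modules of dimension $(u_k,u_{k+1})$.*

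*Proof.* Let $\Lambda'$ be the corner algebra of $\Lambda$ on the four distinct vertices $k-1,k,k+1,\infty$. For a $\Lambda'$-module $M$, the relation $\rho_k$ gives a complex
$$C(M)\colon\quad M_{k-1}\xrightarrow{\ \alpha\ }M_k^{\oplus2}\oplus M_\infty^{\oplus\eta}\xrightarrow{\ \beta\ }M_{k+1}.$$
The components of $\alpha$ are, up to sign, all the arrows leaving $k-1$. Those of $\beta$ are all the arrows entering $k+1$. Moreover, $\rho_k$ is the only relation starting at $k-1$, and the only one ending at $k+1$.

It follows that the $\Lambda'$-module induced from a $\Lambda_k$-module has $\operatorname{coker}\alpha$ at the vertex $k+1$. Likewise, the $\Lambda'$-module coinduced from a $\Lambda_{k+1}$-module has $\ker\beta$ at the vertex $k-1$. Restriction therefore identifies the following three categories:

- $\Lambda'$-modules for which $C(M)$ is a short exact sequence;
- $\Lambda_k$-modules with $\alpha$ injective;
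- $\Lambda_{k+1}$-modules with $\beta$ surjective.

The same holds for families of vector bundles, with the conditions imposed on fibres. The dimensions match by (A.1).

Since $\tau>k+1$, a $\vartheta^k$-semistable module has $\alpha$ injective: otherwise $\ker\alpha$ is a destabilizing submodule. Similarly, a $\vartheta^{k+1}$-semistable module has $\beta$ surjective. It remains to compare the two conditions on a module $M$ with $C(M)$ short exact. For an unframed $\Lambda'$-module $N$,
$$\vartheta^{k+1}(N)-\vartheta^k(N)=(\tau-k-1)\,\chi(N), \tag{A.2}$$
where $\chi(N)=\dim N_{k-1}-2\dim N_k+\dim N_{k+1}$ is the Euler characteristic of $C(N)$.

Suppose that the $\Lambda_k$-restriction of $M$ is semistable. A submodule of the $\Lambda_{k+1}$-restriction coinduces to a submodule $L\subset M$ for which $C(L)$ has cohomology only on the right. Then $C(M/L)$ has cohomology only in the middle. If $L$ is unframed, (A.2) gives $\vartheta^{k+1}(L)\ge\vartheta^k(L)\ge0$. If $M/L$ is unframed, it gives $\vartheta^{k+1}(M/L)\le\vartheta^k(M/L)\le0$.

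Conversely, suppose that the $\Lambda_{k+1}$-restriction is semistable. A submodule of the $\Lambda_k$-restriction generates a submodule $L\subset M$ for which $C(L)$ has cohomology only in the middle. Then $C(M/L)$ has cohomology only on the left. In the respective cases, (A.2) gives $\vartheta^k(L)\ge\vartheta^{k+1}(L)\ge0$ and $\vartheta^k(M/L)\le\vartheta^{k+1}(M/L)\le0$. ∎

### A.3. Conclusion

The GIT quotients corepresent the functors of families of semistable modules [13]. So Lemma A.2 gives isomorphisms between them.

(i) Apply Lemma A.2 for $k=0,\dots,m-1$. Both coefficients of $\vartheta^m$ are positive, so a $\Lambda_m$-module is semistable exactly when it is generated by $M_\infty$. Such a module has no nontrivial automorphism fixing $M_\infty$. By Lemma A.1, the families of these modules are represented by $Q_m(u_{m-1},u_m)$.

(ii) Apply Lemma A.2 for $k=0,\dots,m-2$. We arrive at $\Lambda_{m-1}$-modules, with $\vartheta^{m-1}(N)=\dim N_{m-1}$. Such a module $M$ is semistable exactly when $M_{m-1}$ lies in the submodule generated by $M_\infty$. By Lemma A.1 we then have $M_{m-1}=S^{[m-1]}/K$ for an $R$-submodule $K$. The stable factors of $M$ are
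$$\mathbb C\oplus S^{[m-2]}/(K:S_1)\oplus S^{[m-1]}/K$$
and copies of the simple module at the vertex $m-2$.

So the points of the moduli space correspond to the $K$ of colength $u_{m-1}$ for which $K:S_1$ has colength at most $u_{m-2}$. The stable points are those where equality holds. By (2.1) and (A.1),
$$\dim S^{[m]}/S_1K-u_m=u_{m-2}-\dim S^{[m-2]}/(K:S_1).$$
This gives the description of the points. Let $\pi$ be the morphism given by variation of GIT from a slightly larger value of $\tau$. It preserves $K$, and it is an isomorphism over the stable locus. By the last formula, the preimage of that locus is defined by $S_1I^{[m-1]}=I^{[m]}$.

(iii) Consider the $\Lambda$-module $\mathbb C\oplus S/(S_{\ge k-1}\cap\mathfrak a(z))$, with $j=0$. Its complex $C$ at the vertices $k-1,k,k+1$ is short exact, by exactness of the Koszul complex. So the $k$-th reflection takes $P_{\ge k-1}\cap\mathfrak a(z)$, for $J_k$, to $P_{\ge k}\cap\mathfrak a(z)$, for $J_{k+1}$. The assertion follows by induction on $k$. ∎
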